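# Efficient and adaptive drift estimation for SDEs driven by general Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a $d$-dimensional SDE driven by a Lévy noise $\varepsilon L$ at $n$ equidistant times in $[0,1]$. Least squares estimates the drift parameter with an error of order $\varepsilon$. We determine the optimal error, including the constant, for every $L$ satisfying Feller's small-time condition. The Lévy measure may be singular, asymmetric and heavy-tailed, and $L$ need not have a scaling limit. The noise may be multiplicative, and no relation between $\varepsilon$ and $n$ is needed. We prove local asymptotic mixed normality and construct an estimator attaining the bound. If the small jumps have an activity index and are nearly symmetric, one explicit estimator attains the same bound without any knowledge of the noise. For every Lévy process without a Gaussian part, the rate $\varepsilon$ can be beaten.

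## 1. Introduction

Let $L$ be a Lévy process in $\mathbb R^d$ and
$$dX_t=b(X_t,\theta)\,dt+\varepsilon\,\sigma(X_{t-})\,dL_t,\qquad X_0=x_0. \tag{1}$$
Put $h=1/n$. We observe $x_k=X_{kh}$ for $0\le k\le n$ and estimate $\theta$.

Long, Shimizu and Sun [LSS] took $\sigma=\mathrm{Id}$, $\varepsilon\to0$ and $n\varepsilon\to\infty$. They showed that least squares converges at rate $\varepsilon$ for every $L$. This leaves two basic questions. What is the best possible accuracy? Can it be reached when, as with least squares, the noise is unknown?

**Previous results.**

- *Small Lévy noise.* Multiplicative noise and threshold estimators are treated in [LMS, Sh, KS]. The drift rate there is $\varepsilon$.
- *Noise with a Brownian part.* Efficiency is known for small diffusions [SU] and for classes of ergodic jump diffusions [GLM, OU].
- *Lower bounds for pure-jump noise.* These concern $d=1$, $\varepsilon=1$, and noise whose main part has a smooth, locally $\alpha$-stable Lévy density. They cover Lévy processes [AJ, IKM], SDEs with constant $\sigma$ [CG1, CGN], and skewed stable Ornstein–Uhlenbeck processes [KaM]. For nonconstant $\sigma$, bounds are known for an Euler-type scheme with symmetric stable noise [BDN]. Clément [C] proved that the SDE is asymptotically equivalent to such a scheme when the Lévy density is also symmetric and has small support.
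- *Estimators for pure-jump noise.* Stable quasi-likelihoods [M, CG2] rely on the stable form of the small-time law. Kulyk and Masuda [KuM] recently showed that least absolute deviations attains the rate $n^{1/2-1/\alpha}$ without knowledge of $\alpha$ or $\sigma$. Their result is for $d=1$ and locally symmetric stable noise, and the variance is not optimal.

Several of these papers also treat scale parameters, long time horizons or Hölder coefficients. We do not.

**What is new.** Theorem 1 gives the exact information bound in every dimension. It needs no Lévy density, symmetry, moments or stable limit, and it covers Brownian and pure-jump noise together. Theorem 2 shows that the bound is attained. Theorem 3 shows that, for nearly symmetric noise, not knowing $\sigma$, $\varepsilon$ and the law of $L$ costs nothing asymptotically.

The proof uses neither Malliavin calculus nor lower bounds on transition densities. A thinning argument (Section 4) shows that the rescaled transition density is smooth in the parameter, uniformly in $n$. Since the density is nonnegative, this smoothness forces differentiability in quadratic mean (Section 5).

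## 2. Results

### 2.1 Assumptions

The set $\Theta\subset\mathbb R^p$ is compact and convex, and the true value $\theta_0$ is interior. Write $\dot b=\partial_\theta b$ and $G=\sigma^{-1}\dot b$. Let $(\beta,A,\nu)$ be the triplet of $L$ for the truncation $z1_{|z|\le1}$. We always assume:

**(R)** The functions $b$ and $\sigma$ are $C^\infty$. They are Lipschitz in $x$, uniformly in $\theta\in\Theta$, and each $\sigma(x)$ is invertible. The sequence $\varepsilon=\varepsilon_n\in(0,1]$ has a limit $\varepsilon_*$, and either $\varepsilon_*=0$ or $A=0$.

The last requirement only excludes Brownian noise of fixed size. In that case, for invertible $A$, Girsanov's theorem rules out consistent estimation.

Let $X^*$ solve (1) with parameters $(\theta_0,\varepsilon_*)$. The identifiability condition is:

**(I)** Almost surely, $\int_0^1|b(X^*_t,\theta)-b(X^*_t,\theta_0)|^2dt>0$ for all $\theta\in\Theta\setminus\{\theta_0\}$, and $\int_0^1\dot b^\top\dot b(X_t^*,\theta_0)\,dt$ is positive definite.

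For $\varepsilon_*=0$ this is (A3)–(A4) of [LSS]. Next define
$$Q(r)=A+\int_{|z|\le r}zz^\top\nu(dz),\qquad K(r)=r^{-2}\operatorname{tr}Q(r)+\nu(|z|>r).$$

**(F)** $K\not\equiv0$, and there are $c_0,r_F>0$ such that $Q(r)\ge c_0r^2K(r)\,\mathrm{Id}$ for $r\le r_F$.

For $d=1$ this is Feller's condition. It characterizes stochastic compactness of the centred and rescaled $L_t$ as $t\to0$ [MM].

Under (F), for large $n$, define $a_n$, $s_n$ and the **rate** $r_n$ by
$$K(a_n)=n,\qquad s_n=\varepsilon a_n,\qquad r_n=\varepsilon\sqrt n\,a_n .$$
Since $r^2K(r)\to\operatorname{tr}A$ as $r\to0$, we have $na_n^2\to\operatorname{tr}A$. Hence $r_n\to0$.

### 2.2 The information bound

Set
$$\beta_n=\beta-\int_{a_n<|z|\le1}z\,\nu(dz),\qquad \xi_k=\frac{L_{kh}-L_{(k-1)h}-h\beta_n}{a_n}.$$
Let $f_n$ be the density of $\xi_1$; we show below that it exists and is smooth. Put $\ell_n=-\nabla f_n/f_n$, with $\ell_n=0$ where $f_n=0$, and $\mathcal I_n=\int\ell_n\ell_n^\top f_n$. Define
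$$\Delta_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^nG(x_{k-1},\theta)^\top\ell_n(\xi_k),\qquad 
\Gamma_n(\theta)=\frac1n\sum_{k=1}^n(G^\top\mathcal I_nG)(x_{k-1},\theta).$$
Let $\Lambda_n(\theta',\theta)$ be the log-likelihood ratio of $\theta'$ to $\theta$ for the data $(x_k)$.

**Theorem 1.** *Assume (F).*

*(a) The matrices $\mathcal I_n$ and $\mathcal I_n^{-1}$ are bounded. If $\xi_1$ converges in law along a subsequence, then $\mathcal I_n$ converges along it to the Fisher information of the limit law.*

*(b) Let $\theta_n\to\theta_0$ and let $u_n\in\mathbb R^p$ be bounded. Under the parameter $\theta_n$,*
$$\Lambda_n(\theta_n+r_nu_n,\theta_n)=u_n^\top\Delta_n(\theta_n)-\tfrac12u_n^\top\Gamma_n(\theta_n)u_n+o_P(1). \tag{2}$$

*(c) Along any subsequence on which $\mathcal I_n\to\mathcal I$, under $\theta_n$,*
$$(\Delta_n(\theta_n),\Gamma_n(\theta_n))\Rightarrow(\Gamma^{1/2}\mathcal N,\Gamma),\qquad \Gamma=\int_0^1(G^\top\mathcal IG)(X_t^*,\theta_0)\,dt,$$
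*where $\mathcal N$ is standard normal and independent of $\Gamma$.*

Under (I), $\Gamma$ is positive definite, so this is local asymptotic mixed normality. The Hájek–Le Cam–Jeganathan theorem [J, LY] then gives a lower bound. Let $\mathcal L\ge0$ be bounded and continuous, with convex symmetric sublevel sets. Along such a subsequence, all estimators $\tilde\theta_n$ satisfy
$$\lim_{R\to\infty}\liminf_n\sup_{|\theta-\theta_0|\le Rr_n}E_\theta\,\mathcal L\big(r_n^{-1}(\tilde\theta_n-\theta)\big)\ge E\,\mathcal L(\Gamma^{-1/2}\mathcal N). \tag{3}$$
We call $\tilde\theta_n$ **efficient** if, under $\theta_0$,
$$r_n^{-1}(\tilde\theta_n-\theta_0)=\Gamma_n(\theta_0)^{-1}\Delta_n(\theta_0)+o_P(1).$$
By Le Cam's third lemma, an efficient estimator gives equality in (3) along every such subsequence.

**Theorem 2.** *Assume (I), and let $\sigma$, $\varepsilon$ and the law of $L$ be known.*

*(a) Under (F) there is an efficient estimator.*

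*(b) Let $L$ be any Lévy process. If $0<a_n'\to0$ and $K(a_n')=o(n)$, there is an estimator with error $O_P(\varepsilon\sqrt n\,a_n')$. In particular, if $A=0$, there is an estimator with error $o_P(\varepsilon)$.*

Thus, for $d=1$ and an arbitrary Lévy process, the least squares rate $\varepsilon$ is optimal if and only if $L$ has a Gaussian part.

### 2.3 Unknown noise

An unknown drift in $L$ cannot be separated from an intercept in $b$. So adaptation requires some condition that centres the noise. We use the following.

**(S)** Either $A\neq0$, in which case put $\alpha=2$, or $K(r)=r^{-\alpha+o(1)}$ as $r\to0$ for some $\alpha\in(0,2)$. Moreover $L=L^s+L'$, a sum of independent Lévy processes. The process $L^s$ is symmetric. The process $L'$ is the sum of its jumps, and its Lévy measure satisfies $\int(1\wedge|z|^{q'})\,\nu'(dz)<\infty$ for some $0<q'<\alpha/2$.

The same threshold $\alpha/2$ appears in [KuM], where the main part of the noise is stable.

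Let $\phi_t(x,\theta)$ be the flow of $b(\cdot,\theta)$. Put $R_k(\theta)=x_k-\phi_h(x_{k-1},\theta)$ and $\rho(z)=\sqrt{1+|z|^2}$. The following estimator uses only $b$, $\Theta$ and the data.

1. Let $\check\theta$ minimize $\sum_k|R_k(\theta)|$ over $\Theta$. Let $\bar s$ be the median of the $|R_k(\check\theta)|$, rounded up to an integer power of 2. Put $\bar r=\sqrt n\,\bar s$.
2. Minimize $\sum_k\rho(R_k(\theta)/\bar s)$ over $\Theta$, and round the minimizer to the grid $\bar r\mathbb Z^p$. Call the result $\bar\theta$, and put $\hat Z_k=R_k(\bar\theta)/\bar s$.
3. Let $w=\lfloor\sqrt n\rfloor$ and $T=2+\log^+\min(n,1/\bar r)$. Let $\varphi_T$ be the $N(0,T^{-2}\mathrm{Id})$ density. For $k>w$ put
$$\hat f_k(z)=\frac1{2w}\sum_{j=k-w}^{k-1}\big[\varphi_T(z-\hat Z_j)+\varphi_T(z+\hat Z_j)\big],\qquad \hat\psi_k=-\frac{\nabla\hat f_k}{\hat f_k+1/T}.$$
4. With $\hat S_k=\dot b(x_{k-1},\bar\theta)^\top\hat\psi_k(\hat Z_k)$, put
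$$\hat\Delta=\frac1{\sqrt n}\sum_{k>w}\hat S_k,\qquad\hat\Gamma=\frac1n\sum_{k>w}\hat S_k\hat S_k^\top,\qquad\hat\theta=\bar\theta+\bar r\,\hat\Gamma^{-1}\hat\Delta .$$

If a step is undefined, give $\hat\theta$ a fixed value.

**Theorem 3.** *Under (I), (F) and (S), $\hat\theta$ is efficient, and*
$$\bar r^{-1}\hat\Gamma^{1/2}(\hat\theta-\theta_0)\Rightarrow N(0,\mathrm{Id}).$$

### 2.4 Examples and scope

- If $A$ is invertible, (F) holds whatever the jumps are. For an efficient estimator, $\varepsilon^{-1}(\tilde\theta_n-\theta_0)$ is asymptotically normal with covariance $[\int_0^1\dot b^\top(\sigma A\sigma^\top)^{-1}\dot b\,dt]^{-1}$, evaluated along $X^*$. So the jump term in the limit law of [LSS] can always be removed in this case.
- Suppose $t^{-1/\alpha}L_t$, suitably centred, converges as $t\to0$ to a full-dimensional $\alpha$-stable law. Any spectral measure is allowed. Then (F) holds and the optimal rate is $\varepsilon n^{1/2-1/\alpha}$. For Cauchy noise, least squares loses a factor $\sqrt n$.
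- The symmetric process with $\nu=\sum_{j\ge1}2^{\alpha j}(\delta_{2^{-j}}+\delta_{-2^{-j}})$, $0<\alpha<2$, has neither a Lévy density nor a scaling limit. It satisfies (F) and (S).

Condition (F) excludes compound Poisson noise, gamma-type noise, and noise with different indices in different directions. For these we prove only Theorem 2(b). Theorem 1 does need some condition: if $X_t=\theta t+\varepsilon L_t$ with $L$ a Poisson process, then $\theta$ can be recovered exactly with probability tending to one.

## 3. Preliminaries

Throughout, $n$ is large, and constants $C,c$ do not depend on $n$, $x$ or $\theta$. We write $E_{k-1}$ for conditional expectation given $L$ up to time $(k-1)h$. We use two standard facts about SDEs (see [K, Ch. 3]).

- If $\theta_n\to\theta_0$, then $X\to X^*$ uniformly on $[0,1]$ in probability.
- Consider an SDE driven by time and by Lévy martingales with bounded jumps. Suppose its coefficients are smooth in the state and in a parameter, with bounded derivatives of every positive order. Then the solution is a smooth function of the parameter with values in each $L^q$, and its derivatives solve the formally differentiated equations. The resulting $L^q$ bounds depend on the martingales only through bounds on their jumps and variances.

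**Localization.** We may assume that $b$, $\sigma$, $\sigma^{-1}$ and all their derivatives are bounded for $\theta\in\Theta$.

To see this, let $\Pi_R:\mathbb R^d\to\mathbb R^d$ be smooth and compactly supported, with $|\Pi_R|\le2R$ and $\Pi_R(x)=x$ for $|x|\le R$. Use the coefficients $b(\Pi_R(x),\theta)$ and $\sigma(\Pi_R(x))$. The original and modified solutions agree unless they leave the ball of radius $R$. This has probability at most $\gamma_R$, uniformly in $\theta$ and $\varepsilon$, where $\gamma_R\to0$.

Let $p,q$ and $p',q'$ be densities of the original and modified data under two parameter values. Under $p$, both $|p'/p-1|$ and $|q'/p-q/p|$ have mean at most $2\gamma_R$. The variables $\Delta_n,\Gamma_n$ are unchanged when the path stays in the ball. So Theorem 1 transfers to the original model as $R\to\infty$.

Apart from likelihood ratios, our estimators use the coefficients only within a bounded distance of the data, so their properties transfer too. In the modified model, (I) holds on the event that $X^*$ stays in the ball. Arguments using (I) are read on that event.

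**Scaling.** The function $K$ is locally absolutely continuous, with $K'(r)=-2r^{-3}\operatorname{tr}Q(r)$ a.e. So (F) gives, with $\alpha_0=2dc_0\le2$,
$$K(\lambda r)\ge\lambda^{-\alpha_0}K(r)\qquad(\lambda\le1,\ r\le r_F).$$
In particular $a_n$ is well defined and tends to zero. Moreover,
$$hK(Ra_n)\le R^{-\alpha_0}+Ch\qquad(R\ge1). \tag{4}$$

The Lévy process $\xi(u)=(L_{uh}-uh\beta_n)/a_n$, $0\le u\le1$, has a triplet $(0,A_n,\nu_n)$ and satisfies $\xi(1)=\xi_1$. Its truncated covariance is $Q_n(r)=hQ(a_nr)/a_n^2$. We have $\operatorname{tr}Q_n(1)+\nu_n(|z|>1)\le1$, and for $r\le1$,
$$Q_n(r)\ge c_0\operatorname{tr}Q_n(r)\,\mathrm{Id},\qquad \operatorname{tr}Q_n(r)\ge c_0r^{2-\alpha_0}. \tag{5}$$
By Cauchy–Schwarz, $h|\beta_n|\le Ch^{1/2}$.

Deleting the jumps of $\xi$ larger than $R\ge1$ changes its path with probability at most $hK(Ra_n)$. What remains has mean of size at most $R$ and total variance at most $R^2$. Hence
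$$P(|\xi_1|>R^2)\le hK(Ra_n)+2R^{-2}. \tag{6}$$

**One step.** Put $B=h\,(b(\cdot,\theta)+\varepsilon\sigma\beta_n)$. It tends to zero uniformly, with all its derivatives. Let $g$ range over a set of vector fields that is bounded in every $C_b^j$. For $|t|\le1$ consider
$$dY_u=[B(Y_u)+t\,s_ng(Y_u)]\,du+s_n\sigma(Y_{u-})\,d\xi(u),\qquad Y_0=x. \tag{7}$$
For $t=0$ this is one sampling step of (1), with $Y_u=X_{uh}$. Let $\Phi_n(x,\theta)$ be the time-one flow of $B$, and put
$$V^t=\sigma(x)^{-1}\big(Y_1-\Phi_n(x,\theta)\big)/s_n .$$

**Lemma 4.** *Uniformly in $x,\theta,g,t$, we have $V^t=\xi_1+t\sigma(x)^{-1}g(x)+o_P(1)$, and $\xi_1$ is tight. Both statements hold without (F) if $a_n$ is replaced throughout by $a_n'$ from Theorem 2(b).*

*Proof.* In both cases $hK(a_n)\le1$ and $\lim_{R}\limsup_nhK(Ra_n)=0$. So (6) gives tightness, and we may delete the jumps of $\xi$ larger than a fixed $R$.

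Let $y$ be the trajectory of $B$ from $x$, and put $Z=(Y-y)/s_n$. Then
$$dZ_u=\Big[\frac{B(Y_u)-B(y_u)}{s_n}+tg(Y_u)\Big]du+\sigma(Y_{u-})\,d\xi(u).$$
Gronwall's inequality gives $E\sup|Z|^2\le C_R$. Hence $\sup|Y-x|\to0$ in $L^2$. The first drift term is at most $\|\nabla B\|_\infty|Z_u|$, which is negligible. In the other two terms we can replace $Y$ by $x$, with an error tending to zero in $L^2$. ∎

## 4. Smoothness of one step

Smooth densities for singular Lévy measures go back to Picard [P]. Approximating by a conditionally infinitely divisible variable in Fourier space is in the spirit of [FP]. We need bounds that are uniform in $n$ and include derivatives in $t$, and we prove them directly.

Let $\tau_1<\dots<\tau_N$ be the times at which $\xi$ has a jump larger than 1. Let $\chi_i$ be the corresponding jumps of $L$, and put $\omega=(\tau_i,\chi_i)_{i\le N}$. The number $N$ is Poisson with mean at most 1. The remaining part $M$ of $\xi$ is a martingale independent of $\omega$.

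Fix $\delta_0\in(0,1]$ so that the Jacobian of $y\mapsto\sigma(y)\chi$ has norm at most $1/2$ whenever $|\chi|\le\delta_0$. We may assume $a_n\le\delta_0$. Let $\tau$ be the last $\tau_i$ with $|\chi_i|>\delta_0$, and put $\tau=0$ if there is none.

**Proposition 5.** *Assume (F). Given $\omega$, the variable $V^t$ has a density $q_\omega(t,z)$ that is smooth in $(t,z)$. For every $R\ge2$, every $j$ and every multi-index $\gamma$ there is a $C$ with the following property. If $\max|\chi_i|\le R$ and $\tau\le1-1/R$, then*
$$z\mapsto\sup_{|t|\le1}|\partial_t^j\partial_z^\gamma q_\omega(t,z)|$$
*has $L^1$ and $L^\infty$ norms at most $C^{N+1}$.*

*Proof.* Fix $\omega$. We write $\lesssim$ for an inequality up to a factor $C^{N+1}$.

*Step 1: reduction.* Let the deterministic path $y$ start at $x$, follow $B$, and jump by $\varepsilon\sigma(y_{\tau_i-})\chi_i$ at each $\tau_i$. Put $Z=(Y-y)/s_n$. Between the $\tau_i$,
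$$dZ_u=\Big[\frac{B(y_u+s_nZ_u)-B(y_u)}{s_n}+tg(y_u+s_nZ_u)\Big]du+\sigma(y_u+s_nZ_{u-})\,dM_u. \tag{8}$$
At $\tau_i$ we apply to $Z$ the map
$$z\mapsto z+\varepsilon s_n^{-1}\big[\sigma(y_{\tau_i-}+s_nz)-\sigma(y_{\tau_i-})\big]\chi_i .$$
Since $s_n\le1$, these coefficients and maps are uniformly bounded at $z=0$, and their derivatives of each positive order are uniformly bounded.

Each derivative of $Z$ in a parameter solves a linear equation whose forcing is polynomial in lower derivatives. Apply the standard estimates on the $N+1$ intervals and induct on the order. This shows that $Z_1$ and each of its $t$-derivatives have $L^q$ norms $\lesssim1$, for every $q<\infty$.

Let $W$ be a monomial in the components of $Z_1$ and its $t$-derivatives. We claim that for every $m$ and all $|\zeta|\ge1$,
$$|E\,We^{i\zeta\cdot Z_1}|\lesssim|\zeta|^{-m/4}. \tag{9}$$
Granting this, every $(t,\zeta)$-derivative of $Ee^{i\zeta\cdot Z_1}$ decays faster than any power of $|\zeta|$. By Fourier inversion, $Z_1$ has a density each of whose $(t,z)$-derivatives is $\lesssim(1+|z|)^{-d-1}$. Since $V^t$ is $\sigma(x)^{-1}Z_1$ plus a deterministic vector not depending on $t$, the proposition follows.

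*Step 2: thinning.* It suffices to prove (9) when $\lambda=|\zeta|$ exceeds a constant depending on $m$. Put
$$\kappa=\alpha_0/16,\qquad\varrho=\lambda^{-1-\kappa},\qquad\eta=\lambda^{-1+2\kappa},\qquad\pi=\eta^2/\operatorname{tr}Q_n(\varrho).$$
By (5), $\pi\le C\lambda^{6\kappa-\alpha_0}\le1/m$. So on $(\tau,1]$ we can realize $M$ as a sum of independent Lévy martingales,
$$M=M^0+S^1+\dots+S^m,$$
where each $S^j$ has Gaussian covariance $\pi A_n$ and Lévy measure $\pi1_{|z|\le\varrho}\nu_n(dz)$. Each $S^j/\eta$ has total variance 1 per unit time and jumps of size at most 1.

For $e\in[0,\eta]^m$, drive the equation by $M$ on $[0,\tau]$ and by $M^0+\sum_je_jS^j/\eta$ on $(\tau,1]$. Let $Z(e)$ be the resulting value at time 1, and let $W(e)$ be the corresponding monomial. As in Step 1, all derivatives of $Z(e)$ and $W(e)$ have $L^q$ norms $\lesssim1$. The original variables correspond to $e=\eta\mathbf 1$.

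*Step 3: the linear terms.* Put $U_j=\partial_{e_j}Z(0)$. Let $J$ be the Jacobian, started at time $\tau$, of the equation with $e=0$. By the choice of $\tau$ and $\delta_0$, each jump multiplies $J$ by a matrix within $1/2$ of the identity. So $J$ is invertible, and $J^{-1}$ also solves a linear equation with bounded coefficients.

By independence, $[J,S^j]=0$. Variation of constants therefore gives
$$\eta U_j=J_1\int_\tau^1J_{u-}^{-1}\sigma(Y_{u-})\,dS_u^j,$$
where $Y$ is taken at $e=0$. Put $H_u=J_1J_{u-}^{-1}\sigma(Y_{u-})$ and $H^*=\sup_u(|H_u|+|H_u^{-1}|)$. Then $\|H^*\|_q\lesssim1$ for every $q$.

Let $\mathcal G_j$ be generated by all the driving noise except $S^j$. The process $H$ is $\mathcal G_j$-measurable. So, given $\mathcal G_j$, the variable $\eta\,\zeta\cdot U_j$ is the integral of the deterministic function $v_u=H_u^\top\zeta$ against $S^j$.

On $\{H^*\le\lambda^\kappa\}$ we have $\lambda^{1-\kappa}\le|v_u|\le1/\varrho$. Use the Lévy–Khintchine formula, the bound $1-\cos a\ge a^2/3$ for $|a|\le1$, and (5). On this event they give
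$$\big|E[e^{i\eta\zeta\cdot U_j}\mid\mathcal G_j]\big|\le\exp\Big(-\frac\pi3\int_\tau^1v_u^\top Q_n(\varrho)v_u\,du\Big)\le\exp\Big(-\frac{c_0\lambda^{2\kappa}}{3R}\Big).$$
With Markov's inequality for $H^*$ we obtain
$$\big\|E[e^{i\eta\zeta\cdot U_j}\mid\mathcal G_j]\big\|_2\lesssim\lambda^{-m}. \tag{10}$$

*Step 4: an $m$-fold difference.* Put
$$\mathcal R(e)=Z(e)-Z(0)-\sum_je_jU_j,\qquad F(e)=W(e)e^{i\zeta\cdot\mathcal R(e)},\qquad \mathcal E=e^{i\zeta\cdot Z(0)}\prod_je^{i\eta\zeta\cdot U_j}.$$
Then $We^{i\zeta\cdot Z_1}=\mathcal E\,F(\eta\mathbf 1)$, and
$$F(\eta\mathbf 1)=\int_{[0,\eta]^m}\partial_1\cdots\partial_mF(e)\,de-\sum_{I\subsetneq\{1,\dots,m\}}(-1)^{m-|I|}F(\eta\mathbf 1_I).$$

For a proper subset $I$, choose $j\notin I$. Then $F(\eta\mathbf 1_I)$ is $\mathcal G_j$-measurable, and so is every factor of $\mathcal E$ except $e^{i\eta\zeta\cdot U_j}$. By (10) and Cauchy–Schwarz, $|E\,\mathcal EF(\eta\mathbf 1_I)|\lesssim\lambda^{-m}$.

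The derivative $\partial_1\cdots\partial_mF$ is a sum of terms
$$e^{i\zeta\cdot\mathcal R}\,\partial_{I_0}W\prod_{l\ge1}(i\zeta\cdot\partial_{I_l}\mathcal R),$$
where $I_0,I_1,\dots$ partition $\{1,\dots,m\}$ and $I_0$ may be empty. Since $\nabla\mathcal R(0)=0$, we have $\|\partial_j\mathcal R(e)\|_q\lesssim\eta$. Apply Hölder's inequality and distribute the volume $\eta^m$ among the blocks:

- the block $I_0$ contributes $\eta^{|I_0|}$;
- a singleton $I_l$ contributes $\lambda\eta^2$;
- a larger block $I_l$ contributes $\lambda\eta^{|I_l|}$.

Put $\vartheta=\lambda^{1/2}\eta$. Since $\kappa\le1/8$, we have $\vartheta\le\lambda^{-1/4}$. Each block $I$ contributes at most $\vartheta^{|I|}$. So the integral has $L^1$ norm $\lesssim\lambda^{-m/4}$, which proves (9). ∎

Apply the proposition with $B=g=0$, $\sigma=\mathrm{Id}$ and $N=0$. This bounds the density of $M_1$. Since $f_n$ is the convolution of that density with a probability measure,
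$$\sup_n\big(\|\partial^\gamma f_n\|_1+\|\partial^\gamma f_n\|_\infty\big)<\infty\qquad\text{for all }\gamma. \tag{11}$$
By tightness, every subsequence has a further subsequence along which $f_n$ converges to a probability density $f$. The convergence holds in $L^1$, and locally uniformly with all derivatives.

It suffices to prove our assertions along such subsequences. Whenever (F) holds, we therefore assume $f_n\to f$. Put $\ell=-\nabla f/f$, with $\ell=0$ where $f=0$, and $\mathcal I=\int\ell\ell^\top f$.

## 5. Proof of Theorem 1

### 5.1 From smoothness to quadratic mean

**Lemma 6.** *Let $\mu\in\mathbb R^d$. Suppose the functions $p_n(t,z)\ge0$ satisfy*
$$\sup_n\int\|p_n(\cdot,z)\|_{C^3[-1,1]}\,dz<\infty,$$
*and $p_n(t,\cdot)\to f(\cdot-t\mu)$ in $L^1$ for each $t$. If $0<t_n\to0$, then*
$$t_n^{-1}\Big(\sqrt{p_n(t_n,\cdot)}-\sqrt{p_n(0,\cdot)}\Big)\to\tfrac12(\mu\cdot\ell)\sqrt f\quad\text{in }L^2.$$

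*Proof.* The derivatives of $f$ are integrable, so $f(z-t\mu)$ satisfies the same integrated $C^3$ bound. For every $\gamma>0$ there is an interpolation inequality $\|\varphi\|_{C^2}\le\gamma\|\varphi\|_{C^3}+C_\gamma\|\varphi\|_{L^1}$ on $[-1,1]$. Integrating it in $z$ gives
$$\int\|p_n(\cdot,z)-f(z-\cdot\,\mu)\|_{C^2}\,dz\to0 .$$
Passing to a subsequence, we may assume that the $C^2$ convergence holds for a.e. $z$, and that $\|p_n(\cdot,z)\|_{C^2}$ has an integrable majorant.

We use a form of Glaeser's inequality [G]. For $\varphi\ge0$ on $[-1,1]$ and $\gamma\le1/2$, put
$$D_\gamma(\varphi)=\sup_{|t|\le2\gamma}|\varphi''(t)|+\gamma^{-2}\sup_{|t|\le2\gamma}\varphi(t).$$
Suppose $|t|\le\gamma$ and $\varphi(t)>0$. Then $a=(\varphi(t)/D_\gamma)^{1/2}\le\gamma$, and Taylor's formula gives
$$0\le\varphi(t)-a|\varphi'(t)|+a^2D_\gamma/2.$$
Thus $|\varphi'(t)|\le\frac32(\varphi(t)D_\gamma)^{1/2}$. It follows that $\sqrt\varphi$ is $D_\gamma^{1/2}$-Lipschitz on $[-\gamma,\gamma]$.

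With $\gamma=1/2$, this gives an $L^2$ majorant for the difference quotients. It remains to prove convergence almost everywhere. Where $f(z)>0$ this is clear.

The gradient of a $C^1$ function vanishes a.e. on its zero set. So at a.e. zero $z$ of $f$, both $\nabla f$ and $\nabla^2f$ vanish. At such a point, the limit superior of the squared quotient is at most $D_\gamma(f(z-\cdot\,\mu))$. This tends to zero with $\gamma$. ∎

For fixed $n$, apply the lemma to the single family $f_n(z-t\mu)$, with $f_n$ in place of $f$. Its quotients tend to $\frac12(\mu\cdot\ell_n)\sqrt{f_n}$ in $L^2$ as $t\to0$. Now apply the lemma to the sequence of these families, with $t_n\to0$ fast enough. We obtain
$$\ell_n\sqrt{f_n}\to\ell\sqrt f\quad\text{in }L^2. \tag{12}$$
So $\mathcal I_n\to\mathcal I$, and $\mathcal I$ is finite. It is positive definite, because a probability density cannot be constant along a direction. This proves part (a).

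Also $E\ell_n(\xi_1)=-\int\nabla f_n=0$. For $\psi\in C_c^\infty$, (12) gives
$$E|\ell_n(\xi_1)-\psi(\xi_1)|^2\to\int|\ell-\psi|^2f. \tag{13}$$
The right side can be made arbitrarily small. Hence the variables $|\ell_n(\xi_1)|^2$ are uniformly integrable.

**Proposition 7.** *Let $x,\theta,g$ in (7) depend on $n$, with $\sigma(x)^{-1}g(x)\to\mu$. Let $p_n(t)$ be the density of $V^t$. Then, in $L^2$,*
$$\sqrt{p_n(0)}\to\sqrt f,\qquad\sqrt n\Big(\sqrt{p_n(n^{-1/2})}-\sqrt{p_n(0)}\Big)\to\tfrac12(\mu\cdot\ell)\sqrt f .$$

*Proof.* Put $t_n=n^{-1/2}$. Write $p_n=p_n^0+p_n^1$, where $p_n^0=E[q_\omega;\tau=0]$ and $p_n^1=E[q_\omega;\tau>0]$.

The numbers of $\chi_i$ larger and not larger than $\delta_0$ are independent Poisson variables. Their means are $O(h)$ and at most 1, respectively. So $E[C^{N+1};\tau>0]=O(h)$ for each $C$.

The event that $\max|\chi_i|>R$ or $\tau>1-1/R$ has probability at most $h\gamma'_R$, where
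$$\gamma'_R=\nu(|z|>R)+R^{-1}\nu(|z|>\delta_0)\to0\qquad(R\to\infty).$$
By Proposition 5,
$$\|p_n^1(t_n)-p_n^1(0)\|_1\le C_Rt_nh+2h\gamma'_R .$$
Since $R$ is arbitrary, the left side is $o(1/n)$. Using $(\sqrt a-\sqrt{a'})^2\le|a-a'|$, we may therefore replace $p_n(t)$ by $\tilde p_n(t)=p_n^0(t)+p_n^1(0)$.

By Proposition 5 and $\sup_nEC^N<\infty$, the family $\tilde p_n$ satisfies the $C^3$ bound of Lemma 6, and $\|\nabla_zp_n^0(t)\|_1\le C$. Also $\|p_n^1(t)\|_1=O(h)$. So by Lemma 4, $p_n^0(t)$ is tight and converges weakly to $f(\cdot-t\mu)$. The gradient bound and the Kolmogorov–Riesz theorem upgrade this to convergence in $L^1$. This gives the first assertion, and Lemma 6 gives the second. ∎

### 5.2 The likelihood expansion

In (7) take $\theta=\theta_n$ and
$$g=r_n^{-1}\big[b(\cdot,\theta_n+r_nu_n)-b(\cdot,\theta_n)\big].$$
Since $n^{-1/2}s_n=hr_n$, the values $t=0$ and $t=n^{-1/2}$ give exactly the transitions under $\theta_n$ and $\theta_n+r_nu_n$. Moreover, $g$ is bounded in every $C_b^j$, and $\sigma^{-1}g-G(\cdot,\theta_n)u_n\to0$ uniformly.

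Let $(1+W_k)^2$, with $W_k\ge-1$, be the likelihood ratio of the $k$-th transition. Put $\mu_k=G(x_{k-1},\theta_n)u_n$. Proposition 7 allows arbitrary sequences of starting points, so its conclusions hold uniformly in $x_{k-1}$. In particular,
$$2E_{k-1}W_k=-\int\Big(\sqrt{p_n(n^{-1/2})}-\sqrt{p_n(0)}\Big)^2=-\frac{\mu_k^\top\mathcal I_n\mu_k+o(1)}{4n}. \tag{14}$$

Let $V_k$ be the variable $V^0$ for the $k$-th step. For $\psi\in C_c^\infty$, Proposition 7 also gives
$$E_{k-1}\big|\sqrt nW_k-\tfrac12\mu_k\cdot\psi(V_k)\big|^2\le C\int|\ell-\psi|^2f+o(1).$$
Lemma 4 lets us replace $\psi(V_k)$ by $\psi(\xi_k)$. Now use (13) and let $\psi$ approach $\ell$. We get, uniformly,
$$E_{k-1}\big|\sqrt nW_k-\tfrac12\mu_k\cdot\ell_n(\xi_k)\big|^2\to0. \tag{15}$$

By (14), (15) and orthogonality of martingale differences,
$$2\sum_kW_k=u_n^\top\Delta_n(\theta_n)-\tfrac14u_n^\top\Gamma_n(\theta_n)u_n+o_P(1).$$
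By (15) and uniform integrability of $|\ell_n(\xi_k)|^2$,
$$\max_k|W_k|=o_P(1),\qquad\sum_kW_k^2=\tfrac14u_n^\top\Gamma_n(\theta_n)u_n+o_P(1).$$
Expanding $\Lambda_n=2\sum_k\log(1+W_k)$ to second order proves (2).

### 5.3 The limit law

Convergence of Riemann sums gives $\Gamma_n(\theta_n)\to\Gamma$ in probability. By Lindeberg's theorem, $\mathcal B_n(t)=n^{-1/2}\sum_{k\le nt}\ell_n(\xi_k)$ converges to a Brownian motion $\mathcal B$ with covariance $\mathcal I$.

We claim that this convergence holds jointly with $X^*$, with $\mathcal B$ independent of $X^*$. If $\varepsilon_*=0$, then $X^*$ is deterministic and there is nothing to prove.

Otherwise $A=0$. The pair $(\mathcal B_n(t),L_{\lfloor nt\rfloor/n})$ has independent increments, and any limit law of an increment is infinitely divisible. Its first marginal is Gaussian, so its Lévy measure is carried by $\{0\}\times\mathbb R^d$. Its second marginal has no Gaussian part, so its Gaussian covariance is confined to the first block. The two components are therefore independent. Since $X^*$ is a fixed measurable function of $L$, the claim follows.

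Finally, in $\Delta_n(\theta_n)$ replace $G(x_{k-1},\theta_n)$ by $G(X^*_{j/m},\theta_0)$, where $j/m\le(k-1)h<(j+1)/m$. By martingale orthogonality, the $L^2$ error tends to zero as $n\to\infty$ and then $m\to\infty$. For fixed $m$, the modified sum has a limit that is Gaussian given $X^*$, and its covariance is a Riemann sum for $\Gamma$. This proves (c). ∎

## 6. Proof of Theorem 2

### 6.1 A preliminary estimator with the right rate

Let $s=s(n)>0$ be deterministic, and let $m_n(x,\theta)$ be $C^1$ in $\theta$. Put $Z_k=(x_k-m_n(x_{k-1},\theta_0))/s$. Consider the following conditions under $\theta_0$.

- **(C1)** $n\,\partial_\theta m_n\to\dot b$ uniformly.
- **(C2)** $\lim_{M\to\infty}\limsup_n\max_kP(|Z_k|>M)=0$.
- **(C3)** $|E_{k-1}\nabla\rho(Z_k)|\le Cn^{-1/2}$.

**Proposition 8.** *Assume (I), (C1) and (C2). Let $\tilde\theta$ minimize*
$$\sum_k\rho\big((x_k-m_n(x_{k-1},\theta))/s\big)$$
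*over $\Theta$.*

*(a) We have $\tilde\theta-\theta_0=O_P(ns)$. This also holds with $|\cdot|$ in place of $\rho$.*

*(b) If (C3) holds too, then $\tilde\theta-\theta_0=O_P(\sqrt n\,s)$.*

*Proof.* Put
$$v=\frac{|\theta-\theta_0|}{ns},\qquad D_k(\theta)=\frac{m_n(x_{k-1},\theta)-m_n(x_{k-1},\theta_0)}s,\qquad \Psi(\theta)=\sum_k\big[\rho(Z_k-D_k)-\rho(Z_k)\big].$$
Then $\Psi(\tilde\theta)\le0$. By (C1),
$$|D_k(\theta)-D_k(\theta')|\le C_1|\theta-\theta'|/(ns). \tag{16}$$
Also $nsD_k=b(x_{k-1},\theta)-b(x_{k-1},\theta_0)+o(1)|\theta-\theta_0|$, uniformly.

The functions $x\mapsto|b(x,\theta)-b(x,\theta_0)|^2/|\theta-\theta_0|^2$ are uniformly bounded and uniformly Lipschitz. So their averages over the data converge in probability, uniformly in $\theta$, to their integrals along $X^*$. By (I) and compactness, the infimum of these integrals over $\theta\ne\theta_0$ is positive.

Hence we can choose $\kappa>0$, and then $M$ by (C2), so that for large $n$ the following holds with probability as close to 1 as we wish:
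$$\sum_k|D_k(\theta)|^2\ge\kappa nv^2\ \text{ for all }\theta,\qquad\#\{k:|Z_k|>M\}\le\frac{\kappa n}{4C_1^2}.$$
We work on this event.

(a) Each summand of $\Psi$ is at least $-|D_k|$. If $|Z_k|\le M$, it is at least $|D_k|-2M-1$. Since $|D_k|\le C_1v$, we have $\sum|D_k|\ge\kappa nv/C_1$. Therefore
$$\Psi(\theta)/n\ge\frac{\kappa v}{2C_1}-2M-1.$$
So at the minimizer, $v$ is at most a constant $v_0$. The same argument applies to $|\cdot|$.

(b) The function $\rho$ is convex, and strongly convex on bounded sets. So for $v\le v_0$, using (C3),
$$\Psi(\theta)\ge c\sum_k|D_k|^21_{|Z_k|\le M}-\sum_k\nabla\rho(Z_k)\cdot D_k\ \ge\ c'nv^2-C\sqrt n\,v-|\mathcal M(\theta)|,$$
where
$$\mathcal M(\theta)=\sum_k\big(\nabla\rho(Z_k)-E_{k-1}\nabla\rho(Z_k)\big)\cdot D_k(\theta).$$
By (16) and Azuma's inequality, $\mathcal M$ has sub-Gaussian increments for the metric $C\sqrt n|\theta-\theta'|/(ns)$. Dudley's entropy bound gives
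$$E\sup_{\sqrt n\,v\le2^{j+1}}|\mathcal M|\le C2^j.$$
Suppose the minimizer satisfies $2^j\le\sqrt n\,v<2^{j+1}$ with $j$ large. Then this supremum exceeds $c'4^j/2$, which has probability at most $C2^{-j}$. Summing over large $j$ gives $\sqrt n\,v=O_P(1)$. ∎

### 6.2 Centring when the noise is known

Take $s=\varepsilon a_n$ for Theorem 2(a), and $s=\varepsilon a_n'$ for Theorem 2(b).

Let $\tilde X$ solve (1) from $x$, with two changes. The jumps of $L$ larger than 1 are deleted, and the coefficients are evaluated at $x+\Pi_1(\tilde X-x)$. If $X$ also starts at $x$, Doob's inequality gives $P(\tilde X_h\ne X_h)\le Ch$. The linear equation for $\partial_\theta\tilde X$ gives
$$\|n\,\partial_\theta\tilde X_h-\dot b(x,\theta)\|_2\le Ch^{1/2}.$$

Define $m_n(x,\theta)$ as the unique minimizer of $m\mapsto E\rho((\tilde X_h-m)/s)$. Put $\tilde Z=(\tilde X_h-m_n)/s$. Then $E\nabla\rho(\tilde Z)=0$, which gives (C3).

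By Lemma 4, $(\tilde X_h-\Phi_n)/s$ is uniformly tight. For a tight family of variables $Z$, we have $E\nabla\rho(Z-a)\cdot a/|a|\to-1$ uniformly as $|a|\to\infty$. So $(m_n-\Phi_n)/s$ is bounded. This gives (C2), and also $E\nabla^2\rho(\tilde Z)\ge c\,\mathrm{Id}$.

The implicit function theorem gives
$$\partial_\theta m_n=\big(E\nabla^2\rho(\tilde Z)\big)^{-1}E\big[\nabla^2\rho(\tilde Z)\,\partial_\theta\tilde X_h\big],$$
and (C1) follows. Proposition 8 now provides an estimator with error $O_P(\sqrt n\,s)$.

This proves the first claim of Theorem 2(b). If $A=0$, then $K(\gamma n^{-1/2})=o(n)$ for every $\gamma>0$. So we can choose $a_n'=o(n^{-1/2})$, which proves the second claim.

### 6.3 The one-step correction

Assume (F). We use Le Cam's discretized one-step method [LY]. With $\mathbf e_j$ the coordinate vectors of $\mathbb R^p$, define the statistic
$$\Delta_n^\sharp(\theta)_j=\Lambda_n(\theta+r_n\mathbf e_j,\theta)+\tfrac12\Gamma_n(\theta)_{jj}.$$
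Let $\theta_n=\theta_0+r_nu_n$ with $u_n$ deterministic and bounded. By Theorem 1, $\Lambda_n(\theta_n,\theta_0)$ is tight under $\theta_0$. So the law of the data under $\theta_0$ is contiguous to that under $\theta_n$. Applying (2) at the base points $\theta_n$ and $\theta_0$ gives
$$\Delta_n^\sharp(\theta_n)=\Delta_n(\theta_n)+o_P(1)\quad\text{under }\theta_n, \tag{17}$$
$$\Delta_n^\sharp(\theta_n)=\Delta_n(\theta_0)-\Gamma_n(\theta_0)u_n+o_P(1)\quad\text{under }\theta_0 .$$
Also $\Gamma_n(\theta_n)-\Gamma_n(\theta_0)=o_P(1)$. Hence, under $\theta_0$,
$$\theta_n+r_n\Gamma_n(\theta_n)^{-1}\Delta_n^\sharp(\theta_n)=\theta_0+r_n\Gamma_n(\theta_0)^{-1}\Delta_n(\theta_0)+o_P(r_n). \tag{18}$$

Round the estimator of Section 6.2 to the grid $r_n\mathbb Z^p$. With probability close to 1, it is one of a bounded number of deterministic points within $Cr_n$ of $\theta_0$. So it may be substituted for $\theta_n$ in (18). The left side is then an efficient estimator. ∎

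## 7. Proof of Theorem 3

Step 1 of the estimator is a multivariate version of the least absolute deviation estimator in [KuM]. Kernel estimation of a symmetric score goes back to Stone [St] and Bickel [B]. Estimating the score from a moving window of past residuals is what handles the unknown $\sigma$.

### 7.1 The residuals are almost symmetric

Write $\langle Y\rangle=E(1\wedge|Y|)$. Below, $\delta>0$ is a constant that may decrease from line to line.

**Lemma 9.** *Assume (F) and (S). Start $X$ at $x$ with parameter $\theta$, and put $Z=(X_h-\phi_h(x,\theta))/s_n$. There is a symmetric random variable $Z^0$ such that*
$$\langle Z-Z^0\rangle\le Cn^{-1/2}(n^{-\delta}+r_n), \tag{19}$$
$$\langle Z-\sigma(x)\xi_1\rangle+\langle\xi_1-L_h^s/a_n\rangle\le Cn^{-\delta}. \tag{20}$$

*Proof.* Delete the jumps larger than 1, at a cost $O(h)$.

If $\alpha<2$, choose $q\in(\alpha,2)$ close to $\alpha$. Then $\int_{|z|\le1}|z|^q\nu(dz)<\infty$ and $a_n=h^{1/\alpha+o(1)}$. If $A\ne0$, take $q=2$. Then $a_n\asymp h^{1/2}$ and $r_n\asymp\varepsilon$.

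For predictable $H$,
$$E\sup_{t\le h}\Big|\int_0^tH\,dL\Big|^q\le CE\int_0^h|H_t|^q\,dt, \tag{21}$$
and the same holds for $L^s$. For $q\le1$ this follows from subadditivity, because both processes are then the sums of their jumps. For $q>1$ it follows from the Burkholder–Davis–Gundy inequality, with Hölder's inequality for the compensator.

Put $\phi_t=\phi_t(x,\theta)$, $D=X-\phi$ and $D^*=\sup_{t\le h}|D_t|$. Gronwall's inequality and (21) give $E(D^*)^q\le C\varepsilon^qh$. Define
$$dD_t^0=\nabla b(\phi_t,\theta)D_t^0\,dt+\varepsilon\sigma(\phi_t)\,dL_t^s,\qquad D_0^0=0 .$$
Then $Z^0=D_h^0/s_n$ is symmetric. Taylor's formula and Gronwall's inequality give $|Z-Z^0|\le C(\Xi_1+\Xi_2+\Xi_3)$, where
$$\Xi_1=\frac{h(D^*)^2}{\varepsilon a_n},\qquad \Xi_2=\frac1{a_n}\sup_{t\le h}\Big|\int_0^t[\sigma(X_{u-})-\sigma(\phi_u)]\,dL_u^s\Big|,\qquad \Xi_3=\frac1{a_n}\sum_{t\le h}|\Delta L_t'| .$$
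By (21) and subadditivity,
$$E\,\Xi_1^{q/2}\le Ch^{1+q/2}a_n^{-q/2},\qquad E\,\Xi_2^q\le C\varepsilon^qh^2a_n^{-q},\qquad E\,\Xi_3^{q'}\le Cha_n^{-q'} .$$

Now use $\langle Y\rangle\le(E|Y|^a)^{1/(a\vee1)}$. Suppose $\alpha<2$. As $q\downarrow\alpha$, the three resulting exponents of $h$ tend to
$$\frac{1+\alpha}2,\qquad\frac1{\alpha\vee1},\qquad1-\frac{q'}\alpha .$$
All three exceed $1/2$. If $A\ne0$, the three bounds are $Ch^{3/2}$, $C\varepsilon h^{1/2}$ and $Ch^{1-q'/2}$, with $q'<1$. This proves (19).

Next, $D_h^0=\varepsilon\int_0^hH_t\,dL_t^s$ for a deterministic $H_t=\sigma(x)+O(h)$. So
$$E|Z^0-\sigma(x)L_h^s/a_n|^q\le Ch^{1+q}a_n^{-q}\le Cn^{-\delta}.$$
Finally, $\beta_n=\int_{|z|\le a_n}z\,\nu'(dz)$, so $h|\beta_n|/a_n\le Cha_n^{-q'}$. Together with the bound on $\Xi_3$, this gives $\langle\xi_1-L_h^s/a_n\rangle\le Cn^{-\delta}$. Now (20) follows. ∎

### 7.2 Steps 1 and 2 of the estimator

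Take $m_n=\phi_h$ and any deterministic $s\asymp s_n$. Condition (C1) is clear. Condition (C2) follows from (20). Condition (C3) follows from (19), because $\nabla\rho$ is odd, bounded and Lipschitz. Proposition 8(a) gives $\check\theta-\theta_0=O_P(ns_n)$.

We show that $\bar s/s_n$ is tight in $(0,\infty)$. Use the notation of Proposition 8 with $s=s_n$, so that $R_k(\theta)/s_n=Z_k-D_k(\theta)$. It suffices to bound the median uniformly over $v\le v_0$. The upper bound follows from (C2) and (16).

For the lower bound, (11) and (20) provide $\gamma>0$ with the following property. For large $n$, the conditional probability that $Z_k$ lies in any given ball of radius $2\gamma$ is at most $1/4$. So for deterministic $\theta$, the martingale law of large numbers gives
$$\tfrac1n\#\{k:|Z_k-D_k(\theta)|\le2\gamma\}\le\tfrac14+o_P(1).$$
By (16), the set $\{v\le v_0\}$ has a net of bounded size that approximates all the $D_k$ to within $\gamma$. So, with probability tending to 1, the median is at least $\gamma s_n$ uniformly over $v\le v_0$.

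Thus, with probability close to 1, $\bar s$ is one of a bounded number of deterministic values comparable to $s_n$. Applying Proposition 8(b) to each of them gives $\bar\theta-\theta_0=O_P(r_n)$. Because of the rounding, $(\bar s,\bar\theta)$ lies, with probability close to 1, in a deterministic set of bounded size.

It therefore suffices to analyse Steps 3 and 4 for deterministic values
$$\bar s=c_ns_n,\quad c_n\asymp1,\qquad\bar\theta=\theta_n=\theta_0+O(r_n).$$
Then $\bar r=c_nr_n$, and $T$ is deterministic. Moreover $T\to\infty$, and $T^C(n^{-\delta}+r_n)\to0$ for all $C,\delta>0$.

### 7.3 Estimating the score

We work under the parameter $\theta_n$. We claim that
$$\max_{w<k\le n}E\big|\hat\psi_k(\hat Z_k)-c_n\sigma(x_{k-1})^{-\top}\ell_n(\xi_k)\big|^2\to0. \tag{22}$$

Fix $k$ and condition on the past up to time $(k-w-1)h$. Put $\Sigma=c_n^{-1}\sigma(x_{k-w-1})$. This matrix lies in a fixed compact set of invertible matrices.

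*Replacing the residuals by independent variables.* For $k-w\le j\le k$ we have
$$\langle x_{j-1}-x_{k-w-1}\rangle\le C(w/n)^{1/2}\le Cn^{-1/4}.$$
Combine this with (20), and with (4) and (6) for $R=n^{1/16}$. This gives $\langle\hat Z_j-\Sigma\xi_j\rangle\le Cn^{-\delta}$.

Let $\tilde\psi$ be defined like $\hat\psi_k$, with $\Sigma\xi_j$ in place of $\hat Z_j$. Both functions have supremum norm and Lipschitz constant at most $T^C$. They differ by at most $T^Cw^{-1}\sum_j(1\wedge|\hat Z_j-\Sigma\xi_j|)$. Hence
$$E|\hat\psi_k(\hat Z_k)-\tilde\psi(\Sigma\xi_k)|^2\le T^Cn^{-\delta}.$$

*Sampling error.* Let $F_n$ be the density of $\Sigma\xi_k$, and put
$$\psi_T=-\frac{\nabla F_n*\varphi_T}{F_n*\varphi_T+1/T}.$$
The kernel estimate in $\tilde\psi$ and its gradient have variance at most $T^C/w$ at each point. By (20), $\xi_j$ is within $Cn^{-\delta}$ of a symmetric variable in the sense of $\langle\cdot\rangle$. So their means differ from $F_n*\varphi_T$ and its gradient by at most $T^Cn^{-\delta}$. Hence
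$$\sup_zE|\tilde\psi(z)-\psi_T(z)|^2\le T^Cn^{-\delta}.$$
We may evaluate this at $z=\Sigma\xi_k$, because $\xi_k$ is independent of $\tilde\psi$.

*Smoothing error.* We show that, uniformly in $\Sigma$,
$$\int|\psi_T+\nabla F_n/F_n|^2F_n\to0. \tag{23}$$
By compactness we may assume that $\Sigma$ converges. Let $F$ be the limit of $F_n$. By (12), $\nabla F_n/\sqrt{F_n}\to\nabla F/\sqrt F$ in $L^2$.

By (11), convolution with $\varphi_T$ changes $F_n$ and $\nabla F_n$ by $O(T^{-2})$, uniformly. This has two consequences. First, $\psi_T\sqrt{F_n}\to-\nabla F/\sqrt F$ pointwise on $\{F>0\}$. Second, $F_n\le F_n*\varphi_T+1/T$ for large $n$. By Cauchy–Schwarz,
$$\int|\psi_T|^2F_n\le\int\frac{|\nabla F_n*\varphi_T|^2}{F_n*\varphi_T}\le\int\frac{|\nabla F_n|^2}{F_n}\to\int\frac{|\nabla F|^2}F .$$
The pointwise convergence and this norm bound imply that $\psi_T\sqrt{F_n}\to-\nabla F/\sqrt F$ in $L^2$. This proves (23).

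Finally, $-(\nabla F_n/F_n)(\Sigma\xi_k)=\Sigma^{-\top}\ell_n(\xi_k)$. We may replace $\Sigma^{-\top}$ by $c_n\sigma(x_{k-1})^{-\top}$, since their difference tends to zero in $L^2$ and is independent of $\xi_k$. This proves (22).

### 7.4 Conclusion

The function $\hat\psi_k$ is odd and is determined by the data up to time $(k-1)h$. So (19) gives
$$|E_{k-1}\hat\psi_k(\hat Z_k)|\le T^Cn^{-1/2}(n^{-\delta}+r_n)=o(n^{-1/2}).$$
Combine this with (22) and orthogonality of martingale differences. The first $w$ terms of $\Delta_n$ are negligible. We obtain
$$\hat\Delta=c_n\Delta_n(\theta_n)+o_P(1).$$
By (22) and uniform integrability of $|\ell_n(\xi_k)|^2$, we also have $\hat\Gamma=c_n^2\Gamma_n(\theta_n)+o_P(1)$. Using (17), under $\theta_n$,
$$\hat\Delta=c_n\Delta_n^\sharp(\theta_n)+o_P(1),\qquad\hat\Gamma=c_n^2\Gamma_n(\theta_n)+o_P(1).$$
These relations involve only functions of the data. By contiguity they also hold under $\theta_0$.

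Since $\bar r=c_nr_n$, the factors $c_n$ cancel in $\bar r\,\hat\Gamma^{-1}\hat\Delta$. Then (18) shows that $\hat\theta$ is efficient. Consequently
$$\bar r^{-1}\hat\Gamma^{1/2}(\hat\theta-\theta_0)=\Gamma_n(\theta_0)^{-1/2}\Delta_n(\theta_0)+o_P(1).$$
By Theorem 1, every subsequence has a further subsequence along which this converges to $N(0,\mathrm{Id})$. So the whole sequence converges. ∎
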